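\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Weak Coulomb phases at the TeV scale:\\
inclusive vs.\ flavor-tagged observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Electroweak double logarithms survive the sum over $W,Z$ emission because the
beams carry weak isospin. Existing resummations, which reach next-to-leading
logarithms, conserve the $t$-channel isospin of each leg. I show that this fails
once the flavor of a hard final particle is measured, because Coulomb exchange
of $W$ bosons does not cancel. I derive a closed evolution equation that
includes it, and sum the missing terms $\alpha_W^nL^{2n-2}$, with
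$L=\log(s/M_W^2)$, to all orders. For fermion beams of opposite isospin, the
Sudakov factor of an isospin asymmetry is multiplied by
${}_1F_1(\pi\alpha_W;\frac12;-\alpha_WL^2/4\pi)$, a 5\% effect at 10~TeV. In the
exponent the new terms are next-to-leading at two loops, leading at three, and
super-leading from four loops on. Without a tag, $e^+e^-\to$ hadrons is
unchanged at this accuracy, while for photon beams an interference term acquires
a factor $\cos(\alpha_WL)$. A direct calculation confirms the two-loop term for
fermions.
\end{abstract}

\section{Introduction}

It has been known since \cite{ccc,source} that the Bloch-Nordsieck (BN)
cancellation fails for electroweak (EW) interactions. A hard cross section summed
over all $W,Z$ radiation splits into components of definite $t$-channel isospin
$t_i$ on each leg of fixed flavor, and each component is multiplied by
\be\label{old}
\exp\Big[-\frac{x}{2}\sum_i t_i(t_i+1)\Big],\qquad
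x=\frac{\alpha L^2}{4\pi},\qquad L=\log\frac{s}{M^2}.
\ee
Here $\alpha\equiv\alpha_W=g^2/4\pi$ and $M\equiv M_W$. Collinear logarithms were
later added through EW parton distributions and fragmentation functions
\cite{evol,bfw}, and observables with identified final particles were treated in
\cite{mw,chen}. The most complete result that I know of is the next-to-leading
logarithmic (NLL) resummation of Manohar and Waalewijn \cite{mw}, which also
includes wide-angle soft radiation. In all these treatments the evolution
conserves every $t_i$. EW parton distributions are now a standard tool for
multi-TeV lepton colliders \cite{lepdf}, where the aim is percent accuracy, so it
matters whether this structure is correct.

There is reason to doubt it. Virtual corrections contain Coulomb (or Glauber)
phases, which are matrices in isospin. In QCD such phases violate collinear
factorization \cite{cdr}, and they produce super-leading logarithms when
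radiation is restricted \cite{fks,bns,series,bfh}. They do so even at lepton
colliders, through the colored content of the beams \cite{hs}. In the EW theory,
Baumgart et al.\ \cite{berv} found a nonfactorizable term
$\alpha_s^2\alpha^2L^4$ when the flavor of forward {\sl spectators} is measured;
their mechanism is absent for tags at large transverse momentum. The effect
studied here needs neither a veto nor a spectator, and starts at order
$\alpha^2L^2$.

I consider a hard process with two incoming particles, $1$ and $2$, of given
flavor and helicity. The flavors of the outgoing particles $3,\dots,m$ are
measured (``tagged''), and everything else is summed over. I call the legs
$1,\dots,m$ {\sl open}. They are fermions or transverse gauge bosons, and all
their invariants satisfy $|s_{ij}|=2p_i\cdot p_j\sim s\gg M^2$. The case $m=2$ is
the fully inclusive one of \cite{ccc,source}. Quark mixing and powers of $M^2/s$
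are neglected. The results are the following.
\begin{itemize}
\item The evolution closes on the open legs even when the phases are kept. It
contains a term, absent from \cite{mw}, that changes $t_1$ and $t_2$. Its leading
effect is given to all orders, for arbitrary open legs, by eq.~(\ref{tower}).
\item For fermion beams the double logarithms and the phases can be summed
together in closed form, eq.~(\ref{main}). The correction cannot be absorbed in
parton distributions, and it does not have the usual exponentiated form.
\item For fully inclusive observables the phases cancel, except in the
interference between $B$ and $W^3$ bosons.
\end{itemize}
I use two standard inputs: the one-loop evolution recalled in Sec.~2, and the
counting of higher orders stated in Sec.~3. Section~5 checks the first new term
without using either.

\section{Exclusive observables}

At scales above $M$ the amplitudes are those of the unbroken theory. Let $\T_i$
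be the isospin generators of leg $i$, with all charges counted as outgoing. Every
$n$-leg amplitude is a singlet:
\be\label{singlet}
\sum_{i=1}^n\T_i\,|\cM_n\rangle=0 .
\ee
Let $H_n(\ell)$ be the isospin density matrix $|\cM_n\rangle\langle\cM_n|$ for
$n$ partons resolved at the scale $\mu$, with $\ell=\log(s/\mu^2)$. Its one-loop
evolution is known \cite{fks,bns}. A step $d\ell$ consists of three parts.

Soft virtual exchange changes $H_n$ by $(VH_n+H_nV^\dagger)\,d\ell$, with
\be\label{virt}
V=\frac{\alpha}{2\pi}\sum_{i<j}(\ell_{ij}-i\pi\lambda_{ij})\,\T_i\cdot\T_j .
\ee
Here $\lambda_{ij}=1$ if $i$ and $j$ are both incoming or both outgoing, and
$\lambda_{ij}=0$ otherwise. This operator, phases included, is the one that
governs exclusive EW amplitudes \cite{jkps,cfkm}.

Soft real emission adds a leg. Summed over the direction and the isospin of the
new boson, it gives
\be\label{real}
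-\frac{\alpha}{2\pi}\sum_{i<j}\ell_{ij}
\left(T_i^aH_nT_j^a+T_j^aH_nT_i^a\right)d\ell .
\ee
The same real weights $\ell_{ij}$ appear in (\ref{virt}) and (\ref{real}). For
two hard legs at a wide angle, $\ell_{ij}=\log(|s_{ij}|/\mu^2)$, as one reads
from
\be\label{eik}
g^2\int\frac{d^3k}{(2\pi)^32\omega}\,
\frac{p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)}
=\frac{\alpha}{2\pi}\int\frac{dk_\perp^2}{k_\perp^2}
\log\frac{|s_{ij}|}{k_\perp^2}.
\ee
The other weights will not be needed. The ordering of Coulomb exchanges and
emissions in $k_\perp$, which is built into this evolution, was examined
diagrammatically in \cite{afs}.

The third part consists of hard collinear splittings and their virtual
counterparts. They act on one leg at a time, with real kernels.

As in QCD \cite{fks,bns}, charge conservation moves all the phases to the
incoming legs. On a singlet, $(\sum_{j\ge3}\T_j)^2=(\T_1+\T_2)^2$, and therefore
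\be\label{phase}
\sum_{i<j}\lambda_{ij}\,\T_i\cdot\T_j
=2\,\T_1\cdot\T_2+\frac12\Big(\T_1^2+\T_2^2-\sum_{j=3}^n\T_j^2\Big).
\ee
This holds for every $n$, that is, after any number of emissions.

\section{Inclusive observables}

Define the overlap matrix $\cO(\ell)$ by summing $H_n$ over $n$, integrating over
the untagged momenta, and tracing over the untagged isospins and over all colors.
It is a Hermitian matrix on the open legs. The $t$-channel generators act on it
by
\be
t_i^a\,X=[T_i^a,X],
\ee
and $\bt_i^2$ has eigenvalues $t_i(t_i+1)$.

I first show that $\cO$ obeys a closed equation. The $\ell_{ij}$ terms of
$VH_n+H_nV^\dagger$ combine with (\ref{real}) into
\be\label{double}
\frac{\alpha}{2\pi}\sum_{i<j}\ell_{ij}\,[T_i^a,[T_j^a,H_n]]
=\frac{\alpha}{2\pi}\sum_{i<j}\ell_{ij}\;\bt_i\cdot\bt_j\,H_n .
\ee
For any $X$ the partial trace over leg $j$ satisfies $\Tr_j[T_j^a,X]=0$. Hence
all terms of (\ref{double}) with an untagged leg vanish, point by point in phase
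space. This is the BN cancellation. The collinear terms of untagged legs cancel
by unitarity.

The same argument does {\sl not} remove the phases, because
$\Tr_j[\T_i\cdot\T_j,X]\neq0$ in general. After using (\ref{phase}), however, the
untagged legs appear only through their Casimirs, and $\Tr_j[\T_j^2,X]=0$. The
phases therefore contribute $-i\alpha[K,\cO]$, with
\be\label{K}
K=\T_1\cdot\T_2+\frac14\Big(\T_1^2+\T_2^2-\sum_{j=3}^m\T_j^2\Big).
\ee
Soft gluons drop out because all colors are traced. Soft $B$ bosons drop out
because each open leg has the same hypercharge in the amplitude and in its
conjugate.

Finally, (\ref{singlet}) implies $\sum_{i\le m}\bt_i\,\cO=0$, so that
$\sum_{i<j\le m}\bt_i\cdot\bt_j=-\frac12\sum_{i\le m}\bt_i^2$ on $\cO$. Writing
$\ell_{ij}=\ell+\log(|s_{ij}|/s)$ one obtains
\be\label{evol}
\boxed{\;\frac{d\cO}{d\ell}=-\frac{\alpha\ell}{4\pi}\sum_{i=1}^m\bt_i^2\,\cO
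-i\alpha\,[K,\cO]+R\,\cO\;}
\ee
where
\be
R=\frac{\alpha}{2\pi}\sum_{i<j\le m}\log\frac{|s_{ij}|}{s}\;\bt_i\cdot\bt_j
+\sum_{i=1}^m{\cal C}_i
\ee
and the ${\cal C}_i$ are the known hard collinear kernels \cite{evol,bfw,mw}. At
lowest order $\cO(0)$ is the Born overlap $\cO_B$, and the cross section is
\be
\sigma=\Tr\,[P\,\cO(L)],
\ee
with $P$ the projector on the flavors of the open legs. Since $P$ commutes with
every $T_i^3$, the neutral bosons do not act on it through the soft terms. This
is why the evolution ends at the $W$ mass. Collinear QED and QCD logarithms below
$M$ are treated as usual.

The first term of (\ref{evol}) gives (\ref{old}). The first and third together
are the one-loop evolution of \cite{mw}, written for the hard overlap. In
\cite{mw} the Wilson line of each leg with $t_i=0$ is cancelled against its
conjugate before the anomalous dimension is computed, and no $i\pi$ terms are
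found. For an incoming leg this cancellation is not allowed, since
\be
[\T_1\cdot\T_2,\,X\otimes1]=[T_1^a,X]\otimes T_2^a .
\ee
The phase turns $t_2=0$ into $t_2=1$ whenever $t_1\ne0$.

To identify the terms that were missed, keep $x$ fixed and expand in $1/L$,
counting all couplings as $\alpha\sim1/L^2$. The order $L^{-k}$ is then the tower
$\alpha^nL^{2n-k}$. After integration over $\ell$, the first term of (\ref{evol})
is of order one. Each insertion of $K$, of $R$, or of the running of $\alpha$
costs $1/L$. Everything else starts at $1/L^2$: the two-loop kernel, which is at
most linear in $\ell$, and the corrections to the boundary values at $\ell=0$ and
$\ell=L$. (The one-loop rapidity logarithm is proportional to $\log(\mu^2/M^2)$
and vanishes at $\ell=L$ \cite{mw}.) This standard counting is my second input.

Let $\sigma_{\rm fact}$ be the cross section computed without the commutator in
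(\ref{evol}), and let $\Delta\sigma=\sigma-\sigma_{\rm fact}$. Choose a basis
with $T^1,T^3$ real and $T^2$ imaginary. Then $P$, $K$, $\bt_i^2$ and $R$ are
real. Suppose that $\cO_B$ is also real, as it is for every $2\to2$ tree process
with real couplings. A term with exactly one insertion of $K$ is then an
imaginary Hermitian matrix, whose trace with $P$ vanishes. Through order $1/L^2$
only the double insertion is left.

Write ${\cal K}X=[K,X]$, and let $\Pi_c$ project on the eigenvalue $c$ of
$\frac12\sum_i\bt_i^2$. Between $\ell=zL$ and $\ell=yL$, the first term of
(\ref{evol}) multiplies this component by $e^{-cx(y^2-z^2)}$. Second order
perturbation theory thus gives
\begin{align}
\Delta\sigma&=-\alpha^2L^2\sum_{a,b,c}I_{abc}(x)\;
\Tr\big[P\;\Pi_a\,{\cal K}\,\Pi_b\,{\cal K}\,\Pi_c\,\cO_B\big]
+O(\alpha^nL^{2n-3}),\label{tower}\\
I_{abc}(x)&=\int_0^1dy\int_0^ydz\;
e^{-x\,[\,a(1-y^2)+b(y^2-z^2)+cz^2\,]} .\nonumber
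\end{align}
The sum is finite. This is the term that must be added to $\sigma_{\rm fact}$ to
get the three highest towers right.

Consider now the fully inclusive case, $m=2$. Here
$K=\frac12(\T_1+\T_2)^2-\frac14(\T_1^2+\T_2^2)$, and $\cO$ commutes with
$\T_1+\T_2$. Hence, at every $\ell$,
\be\label{notag}
[K,\cO]=-\tfrac14\,[\T_1^2+\T_2^2,\cO].
\ee
For two fermions the right-hand side is zero, and (\ref{tower}) vanishes. The
result of \cite{ccc,source} for $e^+e^-\to$ hadrons therefore needs no Coulomb
correction at this accuracy.

A photon, on the other hand, is the superposition $c_WB+s_WW^3$ of two
representations. The element of $\cO$ between $BB$ and $W^3W^3$ has $t_1=t_2=1$,
and $\T_1^2+\T_2^2$ equals $0$ on one side and $4$ on the other. By
(\ref{notag}) it acquires the phase $e^{-i\alpha L}$. Keeping the first two terms
of (\ref{evol}), its contribution to a fully inclusive hard $\gamma\gamma$ cross
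section with real $\cO_B$ is
\be\label{gg}
2\,s_W^2c_W^2\;e^{-2x}\cos(\alpha L)\;\langle BB|\cO_B|W^3W^3\rangle .
\ee
The cosine appears because two $W$'s rescatter before the hard collision, while
two $B$'s do not.

\section{Flavor-tagged observables}

Let the beams be doublets, $\T_{1,2}=\vec\tau_{1,2}/2$, and let each tagged
particle belong to a single isospin multiplet. Then $K=\T_1\cdot\T_2$ up to a
constant. I label the beam states by the eigenvalues of $\tau_1^3$ and
$\tau_2^3$. At a muon collider $(+-)$ is $\mu^-_L\mu^+_R$ and $(-+)$ is
$\nu_\mu\bar\nu_\mu$, while $(++)$ and $(--)$ are the two charged pairs. I now
solve (\ref{evol}) exactly for $R=0$ and fixed $\alpha$.

The operators $\bt_j^2$ of the tagged legs commute with the rest of the kernel.
They can be moved onto the tags, replacing each projector $P_j$ by
$e^{-x\bt_j^2/2}P_j$, which is $\frac12(1\pm e^{-x}\tau^3_j)$ for a doublet. Let
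$\hat\cO$ be the trace of $\cO_B$ with these dressed projectors. It is a
$4\times4$ matrix on the beams, and I call its diagonal elements
$\hat\sigma_{\pm\pm}$.

Since $\hat\cO$ commutes with $\tau_1^3+\tau_2^3$, it is a combination of six
matrices. Four of them are
\be
1,\qquad \tau_1^3+\tau_2^3,\qquad \tau_1^3\tau_2^3,\qquad
\tau_1^1\tau_2^1+\tau_1^2\tau_2^2 .
\ee
These are symmetric in $1\leftrightarrow2$. They commute with $K$, because
$2\,\T_1\cdot\T_2+\frac12$ is the permutation operator, and so they evolve as in
(\ref{old}). The other two are
\be
D=\tfrac12(\tau_1^3-\tau_2^3),\qquad
E=\tfrac12(\tau_1^1\tau_2^2-\tau_1^2\tau_2^1).
\ee
They have $\bt_1^2+\bt_2^2=2$ and $4$ respectively, and the Pauli algebra gives
\be
-i[K,D]=E,\qquad -i[K,E]=-D .
\ee
Their coefficients $d(\ell)$ and $h(\ell)$ therefore obey
\be\label{sys}
d'=-\frac{\alpha\ell}{2\pi}\,d-\alpha h,\qquad
h'=-\frac{\alpha\ell}{\pi}\,h+\alpha d ,
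\ee
with initial values
\be
d_0=\tfrac12(\hat\sigma_{+-}-\hat\sigma_{-+}),\qquad
h_0={\rm Im}\,\langle+-|\hat\cO|-+\rangle .
\ee
Setting $d=e^{-\alpha\ell^2/4\pi}\varphi$ and eliminating $h$, one finds
\be
\varphi''+\frac{\alpha\ell}{2\pi}\,\varphi'+\alpha^2\varphi=0,\qquad
\varphi(0)=d_0,\quad\varphi'(0)=-\alpha h_0 .
\ee
In the variable $\zeta=-\alpha\ell^2/4\pi$ this is Kummer's equation,
$\zeta\varphi_{\zeta\zeta}+(\frac12-\zeta)\varphi_\zeta-\pi\alpha\,\varphi=0$.
Its solutions even and odd in $\ell$ give $\varphi(L)=d_0F-h_0G$, where
\be\label{FG}
F={}_1F_1\big(\pi\alpha;\tfrac12;-x\big),\qquad
G=\alpha L\;{}_1F_1\big(\tfrac12+\pi\alpha;\tfrac32;-x\big).
\ee

Taking diagonal elements, $\sigma_{++}$ and $\sigma_{--}$ are those given by
(\ref{old}). For beams of opposite isospin the result is
\be\label{main}
\boxed{\;\sigma_{+-}=p_0\,\hat\sigma_{+-}+p_1\,(\hat\sigma_{++}+\hat\sigma_{--})
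+p_2\,\hat\sigma_{-+}-e^{-x}G\,h_0\;}
\ee
with
\be\label{weights}
p_{0,2}=\frac{1+e^{-2x}}{4}\pm\frac{e^{-x}}{2}\,F,\qquad
p_1=\frac{1-e^{-2x}}{4}.
\ee
The known double logarithmic result corresponds to $F=1$, $G=0$. Without tags,
isospin symmetry gives $d_0=h_0=0$, and (\ref{main}) reduces to the formula of
\cite{ccc}. For a real Born overlap $h_0=0$, and
\be\label{delta}
\Delta\sigma_{+-}=\frac{\hat\sigma_{+-}-\hat\sigma_{-+}}{2}\;e^{-x}(F-1),\qquad
F-1=\pi\alpha\sum_{n\ge1}\frac{(-x)^n}{n\,(\frac12)_n}+O(\alpha^2)
\ee
at fixed $x$, with $(\frac12)_n$ the Pochhammer symbol. The displayed sum is the
tower (\ref{tower}). The higher powers of $\pi\alpha$ in $F$, like the higher
powers of $\alpha L$ in (\ref{gg}), come from repeated Coulomb exchange. They are
only a part of the lower towers, which I do not claim to determine.

Four consequences follow.

{\sl The correction does not factorize.} Suppose that $\hat\cO=\tau_1^3$, which
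has $t_2=0$. In any formula that conserves $t_2$, the result is independent of
the flavor of beam 2, whatever the parton distributions and soft functions are.
Here instead $\sigma_{++}=e^{-x}$ and $\sigma_{+-}=e^{-x}F$. The isospin that one
beam brings to the hard collision depends on the flavor of the other.

{\sl The exponent contains super-leading logarithms.} Tag one member of a
doublet, and let $A$ be the difference between the values of $\sigma_{+-}$ for
the two members. An example is $\mu_L^-\mu_R^+\to e_L^-X$ minus
$\mu_L^-\mu_R^+\to\nu_eX$. The corresponding $\hat\cO$ is the third component of
an isovector, so it contains only $\tau_1^3+\tau_2^3$, $D$ and $E$. The first
vanishes on $(+-)$, and the tag supplies a factor $e^{-x}$. For a real Born
overlap,
\be\label{asym}
A=A_{\rm Born}\;e^{-2x}\;{}_1F_1\big(\pi\alpha;\tfrac12;-x\big).
\ee
If $A_{\rm Born}\ne0$, eq.~(\ref{delta}) then gives
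\be\label{log}
\log\frac{A}{A_{\rm fact}}=-\frac{\alpha^2L^2}{2}+\frac{\alpha^3L^4}{24\pi}
-\frac{\alpha^4L^6}{360\pi^2}+\dots,
\ee
where I keep the highest power of $L$ at each order. In the usual exponentiated
form, the leading logarithms of $\log A$ are $\alpha^nL^{n+1}$ and the NLL are
$\alpha^nL^n$. So (\ref{log}) corrects the NLL series at two loops and the
leading series at three. From four loops on it exceeds the leading series. The
sum is nevertheless mild: at fixed $\alpha$ and large $x$,
$F\simeq\sqrt\pi\,x^{-\pi\alpha}/\Gamma(\frac12-\pi\alpha)$.

{\sl A complex Born overlap gives an effect one tower higher.} One can have
$h_0\neq0$ with complex couplings, or when a triple product of momenta is
measured. The factorized formula is blind to $h_0$. In (\ref{main}) it enters
through $G=\pi\sqrt\alpha\;{\rm erf}(\sqrt x)\,[1+O(\alpha)]$, which sums the
terms $\alpha^nL^{2n-1}$. Although $E$ has $t_1=t_2=1$, it comes with the factor
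$e^{-x}$, and not with the $e^{-2x}$ that (\ref{old}) assigns to it.

{\sl The effect is at the percent level.} For $\alpha=1/30$ and $M=80.4$~GeV, the
first terms of the Kummer series give $F\simeq0.972$, $0.953$ and $0.932$ at
$\sqrt s=3$, $10$ and $30$~TeV. The weight of the $\nu\bar\nu$ hard process in a
$\mu^-_L\mu^+_R$ collision is
\be
p_2=\tfrac14(1-e^{-x})^2+\tfrac12e^{-x}(1-F).
\ee
At 10~TeV the first term, due to $W$ emission from both beams, is $0.012$. The
Coulomb term is $0.018$, and is the larger of the two. For
$\mu_L^-\mu_R^+\to e_L^-X$, the Born rates from $\mu^-\mu^+$ and from
$\nu_\mu\bar\nu_\mu$ are proportional to $(1\pm\tan^2\theta_W)^2$. Hence
\be
\frac{\Delta\sigma}{\sigma_{\rm Born}}
=\tfrac12\sin^22\theta_W\;e^{-2x}(F-1),
\ee
which is about $-1\%$ at 10~TeV. These numbers measure the new term alone, and
lower towers will modify them. The same formulae apply to the $u\bar u$ and
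$d\bar d$ channels of neutral current Drell-Yan production.

\section{A two-loop check}

Since (\ref{delta}) departs from the existing NLL result already at two loops, I
verify that term directly in the theory with massive $W$'s. Take as hard vertex
the product of two isosinglet left-handed currents,
$(\bar\ell\gamma^\mu\ell)(\bar q\gamma_\mu q)$, renormalized at $\mu^2=s$. It
conserves the flavor of each fermion line, and all allowed channels have the same
Born cross section $\sigma_0$. Consider
\be\label{proc}
\mu^-_L(p_1)\;u_L(p_2)\to\nu_\mu(p_3)\;d_L(p_4)+X ,
\ee
where the tagged particles are the ends of the two lines through the vertex. Both
lines must change flavor, so the cross section starts at relative order
$\alpha^2$. At this order there are just two contributions: either the lines
exchange a $W$, or each of them emits one.

In the first case $X$ is empty. The logarithms of the one-loop amplitude are
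\cite{jkps,cfkm}
\be
\delta\cM=\frac{\alpha}{4\pi}\sum_{i<j}\T_i\cdot\T_j\,
\log^2\frac{-s_{ij}-i0}{M^2}\;\cM_0+\mbox{flavor diagonal terms},
\ee
with $s_{12}=s_{34}=s$, $s_{13}=s_{24}=t$ and $s_{14}=s_{23}=u$. On $\cM_0$ one
has $\T_3=-\T_1$ and $\T_4=-\T_2$, and the flavor changing element of
$\T_1\cdot\T_2$ is $\frac12$. Up to an overall sign, the amplitude for
(\ref{proc}) in units of the allowed Born amplitude is then
\be
\frac{\alpha}{4\pi}\Big[(L-i\pi)^2-\log^2\frac{|u|}{M^2}\Big]
=\frac{\alpha L}{2\pi}\Big[\log\frac{s}{|u|}-i\pi\Big]+O(\alpha).
\ee

In the second case the lepton line emits a $W^-$ and the quark line a $W^+$. The
two bosons are distinct, and no diagram with a three-boson vertex changes both
flavors. In the soft limit the amplitude is thus a product of two abelian eikonal
currents, and the rate is the square of the one-boson probability. With the
coupling $g/\sqrt2$ and $k_\perp^2\to k_\perp^2+M^2$ in (\ref{eik}), that
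probability is $(\alpha/4\pi)\log^2(|t|/M^2)$. Adding the two cases,
\be\label{two}
\frac{\sigma}{\sigma_0}=\Big[\frac{\alpha}{4\pi}\log^2\frac{|t|}{M^2}\Big]^2
+\frac{\alpha^2L^2}{4\pi^2}\log^2\frac{s}{|u|}
+\frac{\alpha^2L^2}{4}+\dots
\ee
The dots stand for terms $O(\alpha^2L)$ and for the less singular parts of the
two emissions. The latter come from the collinear kernels and the one-loop
boundary values, and belong to $\sigma_{\rm fact}$.

The evolution without phases reproduces the first two terms of (\ref{two}). They
arise from two real steps (\ref{real}), and from one virtual step (\ref{virt}) on
each side of the cut. The third term is the square of the imaginary part of a
one-loop amplitude. Real emission does not cancel it, and a kernel that depends
only on $|s_{ij}|$ does not generate it.

To compare with (\ref{main}), let $f=\frac12(1-e^{-x})$. For this process
$h_0=0$ and
\be
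\hat\sigma_{-+}=(1-f)^2\sigma_0,\qquad
\hat\sigma_{++}=\hat\sigma_{--}=f(1-f)\,\sigma_0,\qquad
\hat\sigma_{+-}=f^2\sigma_0 .
\ee
Expanding (\ref{main}) to second order in $\alpha$ gives
$\sigma/\sigma_0=x^2+\pi\alpha x$. Here $x^2$ is the leading logarithm of
(\ref{two}), and $\pi\alpha x=\alpha^2L^2/4$ is exactly its third term.

\begin{thebibliography}{99}
\bibitem{ccc} M.~Ciafaloni, P.~Ciafaloni and D.~Comelli, Phys.\ Rev.\ Lett.\ 84
(2000) 4810 [hep-ph/0001142]; Nucl.\ Phys.\ B 589 (2000) 359 [hep-ph/0004071];
Phys.\ Lett.\ B 501 (2001) 216 [hep-ph/0007096].
\bibitem{source} P.~Ciafaloni, {\em TeV scale weak interactions: inclusive vs.\
exclusive observables}, arXiv preprint (May 2000).
\bibitem{evol} M.~Ciafaloni, P.~Ciafaloni and D.~Comelli, Phys.\ Rev.\ Lett.\ 88
(2002) 102001 [hep-ph/0111109]; P.~Ciafaloni and D.~Comelli, hep-ph/0505047.
\bibitem{bfw} C.~W.~Bauer, N.~Ferland and B.~R.~Webber, JHEP 08 (2017) 036
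[arXiv:1703.08562]; C.~W.~Bauer, D.~Provasoli and B.~R.~Webber, JHEP 11 (2018)
030 [arXiv:1806.10157].
\bibitem{mw} A.~V.~Manohar and W.~J.~Waalewijn, JHEP 08 (2018) 137
[arXiv:1802.08687].
\bibitem{chen} S.~Chen, A.~Glioti, R.~Rattazzi, L.~Ricci and A.~Wulzer,
arXiv:2202.10509.
\bibitem{lepdf} F.~Garosi, D.~Marzocca and S.~Trifinopoulos, JHEP 09 (2023) 107
[arXiv:2303.16964]; T.~Han et al., arXiv:2611.12793.
\bibitem{cdr} S.~Catani, D.~de Florian and G.~Rodrigo, JHEP 07 (2012) 026
[arXiv:1112.4405].
\bibitem{fks} J.~R.~Forshaw, A.~Kyrieleis and M.~H.~Seymour, JHEP 08 (2006) 059
[hep-ph/0604094]; JHEP 09 (2008) 128 [arXiv:0808.1269].
\bibitem{bns} T.~Becher, M.~Neubert and D.~Y.~Shao, Phys.\ Rev.\ Lett.\ 127
(2021) 212002 [arXiv:2107.01212]; T.~Becher, M.~Neubert, D.~Y.~Shao and
M.~Stillger, JHEP 12 (2023) 116 [arXiv:2307.06359], Sec.~3.
\bibitem{series} P.~B\"oer, M.~Neubert and M.~Stillger, JHEP 10 (2023) 075
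[arXiv:2307.11089]; P.~B\"oer, P.~Hager, M.~Neubert, M.~Stillger and X.~Xu,
JHEP 08 (2024) 036 [arXiv:2407.01691].
\bibitem{bfh} A.~Banfi, J.~R.~Forshaw and J.~Holguin, Phys.\ Rev.\ Lett.\ 136
(2026) 221901 [arXiv:2511.11799].
\bibitem{hs} P.~Hager and D.~Schwienbacher, arXiv:2611.26026.
\bibitem{berv} M.~Baumgart, O.~Erdo\u{g}an, I.~Z.~Rothstein and V.~Vaidya,
arXiv:1811.04120.
\bibitem{jkps} B.~Jantzen, J.~H.~K\"uhn, A.~A.~Penin and V.~A.~Smirnov,
hep-ph/0509157.
\bibitem{cfkm} J.~Chiu, A.~Fuhrer, R.~Kelley and A.~V.~Manohar, Phys.\ Rev.\ D 80
(2009) 094013 [arXiv:0909.0012].
\bibitem{afs} R.~\'Angeles-Mart\'{\i}nez, J.~R.~Forshaw and M.~H.~Seymour,
arXiv:1510.07998.
\end{thebibliography}
\end{document}
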